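# A short proof of power-law relaxation for the critical kinetically constrained model on a tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the rooted $k$-ary tree, resample each spin at rate one from the Bernoulli($p$) law, provided all its children are empty. Cancrini, Martinelli, Roberto and Toninelli proved by a multiscale argument that, at the critical density $p=1/k$, the relaxation time of the tree of depth $L$ lies between two powers of $L$. We prove this by an induction that adds one level at a time. The induction step uses one conditioning and one Cauchy–Schwarz inequality, and it gives the upper bound $(L+1)^{10}$ for every $k\ge2$. We also give short proofs of their two companion theorems, on the near-critical relaxation time and on mixing times.

## 1. Introduction

### 1.1 The model

Let $\mathbb T$ be the infinite tree with root $r$ in which every vertex has $k\ge2$ children. Write $|x|$ for the depth of $x$, and let $\mathbb T_L=\{x:|x|\le L\}$. Each vertex carries a spin $\eta_x\in\{0,1\}$. It is *occupied* if $\eta_x=1$ and *empty* otherwise.

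Fix $p\in(0,1)$ and put $q=1-p$. For $A\subset\mathbb T$, let $\mu_A$ be the product Bernoulli($p$) measure on $\{0,1\}^A$. We write $\mu_A(f)$ and $\operatorname{Var}_A f$ for the mean and variance of $f$ over the spins in $A$, with all other spins held fixed. The subscript $\{x\}$ is shortened to $x$.

Let $c_x^A$ be the indicator that all children of $x$ that lie in $A$ are empty. The oriented Fredrickson–Andersen model (OFA-$k$f) on $A$ has generator and Dirichlet form
$$
\mathcal L_Af=\sum_{x\in A}c_x^A\,(\mu_x(f)-f),\qquad
\mathcal D_A(f)=\sum_{x\in A}\mu_A\big(c_x^A\operatorname{Var}_x f\big).
$$
It is reversible with respect to $\mu_A$. Its *relaxation time* $T_{\rm rel}(A)$, the inverse of the spectral gap, is the least constant such that
$$
\operatorname{Var}_A f\le T_{\rm rel}(A)\,\mathcal D_A(f)\qquad\text{for all } f .
$$
If $A$ is finite, it can be emptied from the bottom up, so the chain is irreducible and $T_{\rm rel}(A)<\infty$. If $A=\mathbb T$, it suffices to test functions of finitely many spins, since these form a core for the generator in the standard construction [8, Chapters I and IV].

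For finite $A$, let $h_t^\eta$ be the density, relative to $\mu_A$, of the law at time $t$ of the chain started from $\eta$. For $a=1,2$, the *mixing times* are
$$
T_a(A)=\inf\Big\{t\ge0:\ \max_\eta\|h_t^\eta-1\|_{L^a(\mu_A)}\le\tfrac14\Big\}.
$$

### 1.2 Previous results

The critical density is the percolation threshold $p_c=1/k$. Martinelli and Toninelli [10] showed that $T_{\rm rel}(\mathbb T)<\infty$ for $p<p_c$, and that $T_{\rm rel}(\mathbb T_L)$ grows exponentially in $L$ for $p>p_c$.

Answering a question of Aldous and Diaconis [1], Cancrini, Martinelli, Roberto and Toninelli [4] treated the critical case. Their main theorem states that at $p=p_c$,
$$
c^{-1}L^2\le T_{\rm rel}(\mathbb T_L)\le cL^{2+\beta}\qquad(L\ge1),
$$
with an unspecified exponent $\beta$ independent of $k$. They also proved two companion theorems:

- For $p<p_c$, the time $T_{\rm rel}(\mathbb T)$ lies between constant multiples of $(p_c-p)^{-2}$ and $(p_c-p)^{-2-\alpha}$, with $\alpha$ independent of $k$.
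- The mixing times of $\mathbb T_L$ lie between constant multiples of $L\,T_{\rm rel}(\mathbb T_{\lfloor L/2\rfloor})$ and $L\,T_{\rm rel}(\mathbb T_L)$.

The monograph [7, Chapter 8] refers to [4] for the critical regime, and I know of no other proof.

### 1.3 Results

**Theorem 1.** *If $p=p_c$, then for every $L\ge0$,*
$$
\tfrac13(L+1)^2\le T_{\rm rel}(\mathbb T_L)\le (L+1)^{10}.
$$
*The upper bound holds for all $0<p\le p_c$.*

This is the main theorem of [4] with $\beta=8$ and $c=2^{10}$. In particular, the constant is also independent of $k$. The next two statements are the companion theorems, with $\alpha=11$.

**Theorem 2.** *Let $0<p<p_c$ and $\delta=k(p_c-p)$. Then*
$$
\tfrac1{90}\,\delta^{-2}\le T_{\rm rel}(\mathbb T)\le 2\cdot 13!\;\delta^{-13}.
$$

**Theorem 3.** *Let $0<p<1$ and $K=\log\big(16\,(17/16)^k/\min(p,q)\big)$. For every $L\ge1$,*
$$
\tfrac{\log k}{8}\,L\,T_{\rm rel}(\mathbb T_{\lfloor L/2\rfloor})\le T_1(\mathbb T_L)\le T_2(\mathbb T_L)\le K\,L\,T_{\rm rel}(\mathbb T_L).
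$$

The exponents $10$ and $13$ are not claimed to be sharp.

### 1.4 What is new

The difficulty lies in the upper bound of Theorem 1. The proof in [4, Section 2.1] first bounds the variance by a sum with one term for each vertex. It then has three steps:

1. It introduces auxiliary constraints whose range is a fixed fraction of $L$, and proves a Poincaré-type inequality for them by absorbing an error term.
2. It decomposes these constraints over a geometric sequence of scales. At each vertex and scale it conditions on a random line of empty sites, and it then recombines the scales.
3. It solves the resulting recursion between scales.

We split the variance only once, at the root. The $k$ subtrees are then covered by the induction hypothesis with no loss, and only the root spin remains. Let $\tau_n$ be the relaxation time of the tree with $n$ levels, and let $\tau_0=0$. We obtain the linear inequality
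$$
\tau_n-\tau_{n-1}\ \le\ 8n\sum_{m=1}^n\frac{\tau_m-\tau_{m-1}}{m(m+7)}\qquad(n\ge2). \tag{1}
$$
The unknown $\tau_n$ appears on the right with coefficient $8/(n+7)<1$. So there is no need to truncate the range, and the auxiliary constraints, their Poincaré inequality and the sequence of scales all disappear. The bound also improves: the recursion in [4], which was not optimised, yields an exponent above $25$ as written.

Inequality (1) is the new step. The other ingredients have precedents:

- The variance splitting (5) is used in [10], following [9].
- Lemma 4 is a simplified form of the conditioning in step 2 above. It conditions on an irreducible component of the dynamics in a block, as is also done in [6].
- Lemma 5 is the classical survival estimate for a critical branching process.
- The test function for the lower bounds is that of [4].

All of these are proved below. No result of [4] or [10] is assumed.

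## 2. The upper bound in Theorem 1

In Sections 2–4 we assume $p\le1/k$.

### 2.1 Notation and standard facts

We use the law of total variance and the Efron–Stein inequality [2, Theorem 3.1]. For $A'\subset A$, and for a partition $A_1,\dots,A_j$ of a finite set $A$, they read
$$
\operatorname{Var}_Af=\operatorname{Var}_A(\mu_{A'}f)+\mu_A(\operatorname{Var}_{A'}f),
\qquad
\operatorname{Var}_Af\le\sum_{i=1}^j\mu_A(\operatorname{Var}_{A_i}f). \tag{2}
$$
We also use the following monotonicity, observed in [3]:
$$
A'\subset A\quad\Longrightarrow\quad T_{\rm rel}(A')\le T_{\rm rel}(A). \tag{3}
$$
Indeed, a function $f$ of the spins in $A'$ has the same variance in both volumes, and $\mathcal D_A(f)\le\mathcal D_{A'}(f)$ because $c_x^A\le c_x^{A'}$.

Let $B(x,m)$ consist of $x$ and its descendants at distance less than $m$. Put $B_n=B(r,n)=\mathbb T_{n-1}$ and $\tau_n=T_{\rm rel}(B_n)$, so that $\tau_1=1$.

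We work on $B_n$, regard all vertices outside it as empty, and drop $B_n$ from the notation $\mu,\operatorname{Var},c_x,\mathcal D$. Thus
$$
\mathcal D(f)=\sum_{x\in B_n}\mathcal E_x(f),\qquad\text{where }\ \mathcal E_x(f)=\mu(c_x\operatorname{Var}_xf).
$$
Put $\nabla_xf=\sqrt{pq}\,\big(f|_{\eta_x=1}-f|_{\eta_x=0}\big)$, so that $\operatorname{Var}_xf=(\nabla_xf)^2$.

An *occupied path* is a sequence of one or more occupied vertices, each a child of the one before. Let $R_x-1$ be the largest number of vertices in an occupied path starting at a child of $x$, with $R_x=1$ if there is no such path. Then $1\le R_x\le n-|x|$.

### 2.2 Two lemmas

The first lemma says that if the cluster blocking $x$ fits within $m$ levels, then flipping $x$ costs at most $\tau_m$. Theorem 1 needs only the case $x=r$.

**Lemma 4.** *For $x\in B_n$, $1\le m\le n-|x|$ and every $f$,*
$$
\mu\big(\mathbf 1_{\{R_x\le m\}}\operatorname{Var}_xf\big)\le\tau_m\sum_{y\in B(x,m)}\mathcal E_y(f).
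$$

*Proof.* Let $\partial$ be the set of descendants of $x$ at distance $m$. Call $y\in B(x,m)$ *free* if no occupied path runs from a child of $y$ to $\partial$. Let $F=F(\eta)$ be the set of free vertices. Then $x\in F$ if and only if $R_x\le m$. The set $F$ has two properties.

(a) *Changing spins in $F$ does not change $F$.* No occupied path to $\partial$ contains a free vertex $y$, whatever the spin at $y$ is. So flipping one free spin neither creates nor destroys such a path, and it leaves $F$ unchanged. The claim follows by flipping spins one at a time.

(b) *A child $z\notin F$ of a free vertex is empty.* Either $z\in\partial$, or an occupied path runs from a child of $z$ to $\partial$. In both cases, if $z$ were occupied, its parent would not be free.

By (a), the subcubes $\{\eta':\eta'=\eta\text{ outside }F(\eta)\}$ partition the configuration space. On each subcube the set $F$ is constant and the conditional law of the spins in $F$ is $\mu_F$. By (b), we also have $c_y=c_y^F$ there for all $y\in F$. Hence, on a subcube with $x\in F$,
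$$
\mu_F(\operatorname{Var}_xf)\le\operatorname{Var}_Ff\le T_{\rm rel}(F)\sum_{y\in F}\mu_F(c_y\operatorname{Var}_yf)\le\tau_m\sum_{y\in B(x,m)}\mu_F(c_y\operatorname{Var}_yf). \tag{4}
$$
The first inequality follows from (2) and the last from (3). The right side is nonnegative on the other subcubes, so averaging over all subcubes proves the lemma. ∎

**Lemma 5.** *For all $m\ge0$, $\ \mu(R_r>m)\le 4/(m+4)$.*

*Proof.* This probability is at most the corresponding probability $u_m$ on the infinite tree. We have $u_0=1$ and $u_{m+1}=1-(1-pu_m)^k$. Since $k/2\ge1$ and $kp\le1$, Bernoulli's inequality gives $(1-pu_m)^{k/2}\ge1-u_m/2$. Hence $u_{m+1}\le u_m(1-u_m/4)$, and so $1/u_{m+1}\ge1/u_m+1/4$. ∎

### 2.3 The induction

Let $\Lambda_x$ consist of $x$ and all its descendants in $B_n$. Apply the law of total variance with $A=\Lambda_x$ and $A'=\Lambda_x\setminus\{x\}$, and then the Efron–Stein inequality to $A'$. This gives
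$$
\operatorname{Var}_{\Lambda_x}f\le\big(\mu_{\Lambda_x}(\nabla_xf)\big)^2+\sum_{y\in B_n\text{ child of }x}\mu_{\Lambda_x}(\operatorname{Var}_{\Lambda_y}f). \tag{5}
$$

Let $n\ge2$ and take $x=r$. Each $\Lambda_y$ in (5) is a copy of $B_{n-1}$, and its constraints involve only its own spins. Therefore
$$
\operatorname{Var}f\le\big(\mu(\nabla_rf)\big)^2+\tau_{n-1}\mathcal D(f). \tag{6}
$$

Write $R=R_r$ and $w_m=m(m+7)$. By Cauchy–Schwarz,
$$
\big(\mu(\nabla_rf)\big)^2\le\mu(w_R)\;\mu\Big(\frac{\operatorname{Var}_rf}{w_R}\Big). \tag{7}
$$
The weights are chosen so that $w_0=0$ and $w_{m+1}-w_m=2(m+4)$. Lemma 5 therefore bounds the first factor:
$$
\mu(w_R)=\sum_{m=0}^{n-1}2(m+4)\,\mu(R>m)\le 8n .
$$
For the second factor, since $1\le R\le n$, we can write
$$
\frac1{w_R}=\frac{\mathbf 1_{\{R\le n\}}}{w_n}+\sum_{m=1}^{n-1}\Big(\frac1{w_m}-\frac1{w_{m+1}}\Big)\mathbf 1_{\{R\le m\}} .
$$
All coefficients are positive. So by Lemma 4 the second factor is at most $S_n\mathcal D(f)$, where
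$$
S_n=\frac{\tau_n}{w_n}+\sum_{m=1}^{n-1}\Big(\frac1{w_m}-\frac1{w_{m+1}}\Big)\tau_m=\sum_{m=1}^n\frac{\tau_m-\tau_{m-1}}{w_m}.
$$
Now (6) and (7) give $\operatorname{Var}f\le(8nS_n+\tau_{n-1})\mathcal D(f)$ for all $f$. Hence $\tau_n-\tau_{n-1}\le8nS_n$, which is (1).

Dividing (1) by $w_n$ gives $S_n-S_{n-1}\le\frac8{n+7}S_n$. Therefore
$$
S_n\le\Big(1+\frac8{n-1}\Big)S_{n-1}\le\Big(\frac n{n-1}\Big)^8S_{n-1}.
$$
Since $S_1=1/8$, we get $S_n\le n^8/8$. Then (1) gives $\tau_n-\tau_{n-1}\le n^9$, and so
$$
\tau_n\le n^{10}. \tag{8}
$$
Taking $n=L+1$ proves the upper bound in Theorem 1. ∎

## 3. The lower bound in Theorem 1

Put $\theta=kp\le1$ and $s_j=1+\theta+\dots+\theta^{j-1}$, so that $j\theta^{j-1}\le s_j\le j$. As in [4], we use as test function the size $N$ of the occupied cluster of the root in $B_n$.

Suppose the children of $x$ are empty. Then flipping $x$ changes $N$ by one if all $|x|$ strict ancestors of $x$ are occupied, and leaves $N$ unchanged otherwise. Hence
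$$
\mathcal D(N)\le pq\sum_{x\in B_n}p^{|x|}=pq\,s_n\le pq\,n .
$$

Let $v_n=\operatorname{Var}N$, with $v_0=0$. We have $N=\eta_r(1+N_1+\dots+N_k)$, where the $N_i$ are the independent cluster sizes in the $k$ subtrees. Each $N_i$ has mean $ps_{n-1}$, so the bracket has mean $s_n$. Conditioning on $\eta_r$ gives $v_n=\theta v_{n-1}+pq\,s_n^2$. Thus
$$
v_n=pq\sum_{j=1}^n\theta^{n-j}s_j^2\ \ge\ pq\,\theta^{2n-2}\sum_{j=1}^nj^2\ \ge\ \tfrac13\,pq\,\theta^{2n-2}n^3 .
$$
It follows that
$$
\tau_n\ge\frac{v_n}{\mathcal D(N)}\ge\tfrac13\,\theta^{2n-2}n^2. \tag{9}
$$
At $p=p_c$ we have $\theta=1$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Here $\theta=1-\delta<1$. First note that $T_{\rm rel}(\mathbb T)=\sup_n\tau_n$. One inequality is (3). The other holds because $\mathcal D_{\mathbb T}(f)=\mathcal D_{B_{n+1}}(f)$ whenever $f$ depends only on the spins in $B_n$.

**Lower bound.** Take $n=\lfloor1/\delta\rfloor$. Then $n\ge1/(2\delta)$. Also $\theta\ge1-1/n$, so $\theta^{n-1}\ge1/e$. By (9),
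$$
T_{\rm rel}(\mathbb T)\ge\tau_{\lfloor1/\delta\rfloor}\ge\frac{\delta^{-2}}{12e^2}\ge\frac{\delta^{-2}}{90}. \tag{10}
$$

**Upper bound.** Work on $B_n$ for an arbitrary $n$. Applying (5) repeatedly, from the root down to the leaves, gives
$$
\operatorname{Var}f\le\sum_{x\in B_n}\mu\Big[\big(\mu_{\Lambda_x}(\nabla_xf)\big)^2\Big].
$$
A union bound over paths gives $\mu(R_x>m)\le\theta^m$. So $R_x$ is stochastically dominated by a geometric variable $G$ on $\{1,2,\dots\}$ with success probability $\delta$, and
$$
\mu(R_x^{13})\le\mathbb E\big[G(G+1)\cdots(G+12)\big]=13!\,\delta^{-13}=:C .
$$
Since $R_x$ depends only on the spins in $\Lambda_x$, Cauchy–Schwarz and Lemma 4 give
$$
\mu\Big[\big(\mu_{\Lambda_x}(\nabla_xf)\big)^2\Big]\le C\,\mu\big(R_x^{-13}\operatorname{Var}_xf\big)\le C\sum_{m=1}^{n-|x|}\frac{\tau_m}{m^{13}}\sum_{y\in B(x,m)}\mathcal E_y(f).
$$
Each $y$ belongs to $B(x,m)$ for at most $m$ vertices $x$. Summing over $x$ and using (8), we obtain
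$$
\operatorname{Var}f\le C\sum_{m\ge1}m^{-2}\,\mathcal D(f)\le2C\,\mathcal D(f).
$$
Thus $\tau_n\le2C$ for every $n$. ∎

## 5. Proof of Theorem 3

Both bounds use the fact that disjoint subtrees $\Lambda_x$ evolve autonomously and independently. The upper bound follows the approach of [10]. The lower bound uses many independent subtrees, as in [4, 5], together with Wilson's eigenfunction method [11]. The inequality $T_1\le T_2$ is Cauchy–Schwarz.

**Upper bound.** Put $p_*=\min(p,q)$, $t_n=T_2(B_n)$ and $t_0=0$. Run the chain on $B_n$ from any configuration, and let $h$ be its density at time $t_{n-1}$.

The marginal density of the spins below the root is $\bar h=\mu_r(h)$. It is a product of $k$ densities, one for each subtree, and each has squared $L^2$ norm at most $17/16$. (For $n=1$, $\bar h=1$.) Since $h\le\bar h/p_*$,
$$
\operatorname{Var}h\le\mu(h^2)\le\frac{\mu(h\bar h)}{p_*}=\frac{\mu(\bar h^2)}{p_*}\le\frac{(17/16)^k}{p_*}=\frac{e^K}{16}.
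$$
Running the chain for a further time $s$ multiplies the variance of the density by at most $e^{-2s/\tau_n}$. Hence $t_n\le t_{n-1}+K\tau_n/2$. By (3), it follows that $t_{L+1}\le\frac K2(L+1)\tau_{L+1}\le KL\,\tau_{L+1}$.

**Lower bound.** Let $\ell=\lfloor L/2\rfloor$ and $\tau=T_{\rm rel}(\mathbb T_\ell)$. Choose an eigenfunction $\phi$ of $\mathcal L_{\mathbb T_\ell}$ with eigenvalue $-1/\tau$, normalised so that $\max|\phi|=\phi(\xi)=1$ for some configuration $\xi$.

The tree $\mathbb T_L$ contains $M=k^{L-\ell}$ disjoint copies of $\mathbb T_\ell$ rooted at depth $L-\ell$. Start each copy from $\xi$, and let $\Phi$ be the average of $\phi$ over the copies. Put $t=T_1(\mathbb T_L)$ and $b=e^{-t/\tau}$. The mean of $\Phi$ is $b$ at time $t$ and $0$ at equilibrium. By independence, its variance is at most $1/M$ in both cases.

The density $h$ at time $t$ satisfies $\|h-1\|_1\le1/4$. This has two consequences.

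- Since $|\Phi|\le1$, we have $b=\mu((h-1)\Phi)\le1/4$.
- Chebyshev's inequality, applied to the event $\{\Phi\ge b/2\}$ under both laws, gives $1-8/(Mb^2)\le1/4$. Hence $b^2\le16/M$.

Together these give $b^4\le1/M$. Therefore $t\ge\frac\tau4\log M\ge\frac{\log k}8L\tau$. ∎

**Consequences.** Combining the theorems recovers the mixing-time estimates of [4]. At $p=p_c$,
$$
\tfrac{\log k}{96}\,L^3\le T_1(\mathbb T_L)\le KL(L+1)^{10}.
$$
For $p<p_c$, we have $\frac{\log k}8L\le T_1(\mathbb T_L)\le2\cdot13!\,KL\,\delta^{-13}$ for all $L\ge1$. By (3) and (10), the lower bound $\frac{\log k}{720}L\,\delta^{-2}$ holds as soon as $L\ge2/\delta$. Some restriction on $L$ is necessary for a constant uniform in $p$, because for fixed $L$ the mixing time stays bounded as $p\uparrow p_c$.
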